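\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[a4paper,centering,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\textup{P}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Conservation laws of Q-nets]{Conservation laws of Q-nets\\ and cubical polytopes that cannot be meshed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
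A Q-net is a discrete net with planar quadrilateral faces. We show that the projections from its Laplace points give rise to a nontrivial conservation law in each degree $n\ge3$. These laws play the role of a Dehn invariant for cubical meshes. In every dimension $d\ge4$ we construct a convex cubical polytope that can be cut into convex combinatorial cubes without subdividing its boundary, together with arbitrarily close, combinatorially equivalent polytopes that cannot. Thus the geometric and the topological meshing problem differ in all these dimensions. The same invariant shows that the hexahedral meshes of the ordinary cube fall into uncountably many classes under geometric flips, even within one combinatorial type.
\end{abstract}

\maketitle

\section{Introduction}

Quadrilateral nets with planar faces, or \emph{Q-nets}, are the discrete counterpart of conjugate nets, and many special nets of discrete differential geometry are reductions of them. They exist in all dimensions, and their Cauchy problem is governed by a multidimensionally consistent system \cite{DS,BS}. Bobenko, Huhnen-Venedey and R\"orig \cite{BHR} extended Q-nets to piecewise smooth supercyclidic nets. A key to their construction is that the central projections from Laplace points, which carry data from an edge to the opposite edge, close up around every elementary hexahedron.

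This article is about the boundary value problem: when is a closed Q-net the boundary of a Q-net of one dimension more? For convex cells this is the existence problem of cubical mesh generation. A convex polytope is \emph{cubical} if its facets are combinatorial cubes. A \emph{geometric filling} of it is a face-to-face decomposition into convex combinatorial cubes that does not subdivide the boundary. In a \emph{topological filling} the cells may be curved. Our main result, Theorem~\ref{thm:main}, says that
\emph{in every dimension $d\ge4$ there is a convex cubical polytope that has a topological filling but no geometric one.}
It does not help to admit non-convex or overlapping cells, a filling of another topological type, or a larger ambient space. The obstruction comes from the holonomy of the Laplace projections. For $d=4$ it has a real-valued version, a quadratic expression in logarithms of distances, so that non-existence is stable under perturbation.

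The basic notions are collected in Section~\ref{sec:qcubes}. The new results are arranged as follows:
\begin{itemize}
\item In Section~\ref{sec:laws} we attach to each $n$-dimensional cell of a Q-net a quantity $J$ whose sum over the facets of an $(n+1)$-dimensional cell vanishes.
\item Section~\ref{sec:regular} provides modifications of convex meshes under which $J$ can be controlled.
\item Meshes of the 3-cube with $J\ne0$ are constructed in Section~\ref{sec:3d}, and meshes of cubes of all higher dimensions in Section~\ref{sec:md}.
\item In Section~\ref{sec:main} we derive the main theorem and show that geometric flips do not connect the meshes of a cube, already in dimension three.
\end{itemize}

\paragraph{Cubical meshes}
In dimension three the topological problem was solved by Thurston \cite{Th} and Mitchell \cite{Mi} for balls and by Erickson \cite{Er} for general domains. In higher dimensions there are cobordism obstructions carried by the hypersurfaces dual to a cubical complex, see Funar \cite{Fu} and Babson and Chan \cite{BC}. Eppstein \cite{Ep} asked whether some polyhedron can be meshed topologically but not geometrically. Bern, Eppstein and Erickson \cite{BEE} expected such an example. For their candidate they excluded the generic meshes that arise from a given one by certain flips. Schwartz and Ziegler \cite{SZ} discuss the filling problem in arbitrary dimension. To our knowledge, no obstruction beyond the topological ones has been found before in any dimension.

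The questions in \cite{Ep,BEE} were posed for $d=3$. In that dimension our obstruction vanishes identically, and we make no claim about the existence of fillings there. We also do not claim that the vanishing of $J$ is sufficient for $d\ge4$.

\paragraph{Origin of the methods}
The use of additive invariants with values in tensors over $\Q$ goes back to Dehn \cite{De}. For 2-dimensional Q-nets, the holonomies behind $J$ are zigzag monodromies in the sense of the dimer model \cite{GK}, which is linked to Q-nets in \cite{AGPR}. Our constructions use the lifting techniques of \cite{SZ}. The arch in Lemma~\ref{lem:block} is a variant of the Hexhoop template of Yamakawa and Shimada \cite{YS} and of its regular version in \cite{SZ}.

\section{Q-cubes and Laplace projections}
\label{sec:qcubes}

\paragraph{Notation for cubes}
If $F$ is a facet of a combinatorial cube, $\bar F$ denotes the opposite facet. For a vertex $v$ of $F$ we write $\bar v$ for its neighbour in $\bar F$. Facets of an oriented cube carry the boundary orientation. Thus the intersection of two adjacent facets $F$ and $G$ receives opposite orientations from $F$ and from $G$.

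\begin{definition}[Q-cubes and Q-complexes]
An $n$-dimensional \emph{Q-cube} is a map from the vertices of the $n$-cube to $\RP^N$ such that every 2-face is a planar quadrilateral without three collinear vertices and every 3-face spans a 3-space. A \emph{Q-complex} is a finite abstract cubical complex with a map of its vertices to $\RP^N$ that makes every cell a Q-cube. An \emph{$n$-chain} is a rational linear combination of its oriented $n$-cells.
\end{definition}

Finite pieces of generic Q-nets $\Z^m\to\RP^N$, $N\ge3$, are Q-complexes. So are the following objects.

\begin{definition}[Cuboids and meshes]
An \emph{$n$-cuboid} is a convex polytope that is combinatorially equivalent to the $n$-cube. A \emph{mesh} of a convex $n$-polytope $P\subset\R^n$ is a finite face-to-face decomposition $K$ of $P$ into $n$-cuboids. The facets of cells that lie in $\partial P$ are the \emph{boundary cells} of $K$.
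\end{definition}

We regard a mesh as an $n$-chain, with the orientation of $\R^n$. A geometric filling of a cubical polytope is a mesh whose boundary cells are the facets of the polytope.

\paragraph{Laplace projections}
Choose homogeneous coordinates $X(v)\in\R^{N+1}$ for all vertices. In affine space we use the \emph{affine coordinates} $X(v)=(v,1)$ unless stated otherwise. Let $vv'$ be an edge of a facet $F$ of a Q-cube. The lines $v\vee v'$ and $\bar v\vee\bar v'$ meet in a Laplace point. There are unique numbers $\mu,\bar\mu\ne0$ for which this point is represented by each of the vectors
\begin{equation}
\label{eq:mu}
X(v')-\mu X(v)\qquad\text{and}\qquad X(\bar v')-\bar\mu X(\bar v).
\end{equation}
The projection from the Laplace point maps $v'\vee\bar v'$ to $v\vee\bar v$ by $X(v')\mapsto\mu X(v)$, $X(\bar v')\mapsto\bar\mu X(\bar v)$. The next lemma says that these projections close up around a cube even as linear maps.

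\begin{lemma}[Height functions]
\label{lem:height}
Let $F$ be a facet of a Q-cube of dimension at least two. There is a function $h_F$ on the vertices of $F$, unique up to an additive constant, such that
\[
h_F(v')-h_F(v)=\log|\mu|
\]
for all edges $vv'$ of $F$. For a cuboid one may take $h_F(v)=\log|\ell(X(v))|$, where $\ell=0$ is the hyperplane of $\bar F$.
\end{lemma}

\begin{proof}
It suffices to check that the numbers $\log|\mu|$ add up to zero around every 2-face $f$ of $F$. The face $f$ and the corresponding face $\bar f$ of $\bar F$ span a 4-dimensional vector space. Let $\ell\ne0$ be a linear form on this space that vanishes on $\bar f$. By \eqref{eq:mu} we have $\ell(X(v'))=\mu\,\ell(X(v))$ along every edge of $f$. Since $\ell$ is nonzero at some vertex of $f$, it is nonzero at all four, and the claim follows. The same identity proves the last assertion.
\end{proof}

In affine coordinates, $h_F(v)$ is therefore the logarithm of the distance from $v$ to the hyperplane of the opposite facet. We combine the two heights that belong to an edge $v\bar v$ into
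\begin{equation}
\label{eq:u}
u_F(v)=\big(h_F(v),\,h_{\bar F}(\bar v)\big)\in\R^2 .
\end{equation}
The increments of $u_F$ are defined by single quadrilaterals. This gives the following \emph{restriction property}: if $G$ is a facet adjacent to $F$, then $u_F|_{F\cap G}$ is, up to a constant, the function \eqref{eq:u} of the facet $F\cap G$ of the Q-cube $G$.

\section{Conservation laws}
\label{sec:laws}

Let $V$ be $\R^2$, regarded as a vector space over $\Q$. All exterior powers are taken over $\Q$. We write
\[
a^+=(a,0),\qquad a^-=(0,a),\qquad [r]=(\log|r|,\log|r|).
\]

\paragraph{Volumes over $\Q$}
Let $u:\{0,1\}^k\to V$ and let $W$ be the $\Q$-span of its values. Extend $u$ to a map $[0,1]^k\to W\otimes_\Q\R$ that is affine in each variable, and put
\[
\vol(u)=\int_{[0,1]^k}\partial_1u\wedge\dots\wedge\partial_ku .
\]
This is a rational combination of wedge products of values of $u$, so $\vol(u)\in\Lambda^kV$. It does not change if a constant is added to $u$, and it depends on the coordinates of the cube only through their orientation. For a square with consecutive values $u_1,\dots,u_4$,
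\begin{equation}
\label{eq:square}
\vol(u)=\tfrac12\sum_{k\in\Z/4}u_k\wedge u_{k+1}=\tfrac12(u_3-u_1)\wedge(u_4-u_2).
\end{equation}
If $u$ is defined on the vertices of a $(k+1)$-cube, then
\begin{equation}
\label{eq:stokes}
\sum_{\text{facets }F}\vol(u|_F)=0 .
\end{equation}
This is Stokes' theorem for the $k$-forms with constant coefficients on $W\otimes_\Q\R$.

\begin{definition}[Holonomy invariant]
For an oriented $n$-dimensional Q-cube $C$, $n\ge2$, with chosen homogeneous coordinates, let
\[
J(C)=\sum_{\text{facets }F}\vol(u_F)\in\Lambda^{n-1}V .
\]
We extend $J$ linearly to $n$-chains. For $n=3$ we denote by $j\in\R$ the image of $J$ under the determinant $\Lambda^2V\to\R$.
\end{definition}

Thus $j(C)$ is the sum of the signed areas of six quadrilaterals in the plane. On cuboids in $\R^n$ with affine coordinates, $J$ is invariant under orientation preserving affine maps and changes its sign under orientation reversing ones.

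\begin{theorem}[Conservation laws of Q-nets]
\label{thm:closed}
In every Q-complex and for all $n\ge2$ the following holds.
\begin{enumerate}[(i)]
\item $J(\partial L)=0$ for every $(n+1)$-chain $L$.
\item A change of homogeneous coordinates changes $J(K)$, for an $n$-chain $K$, by an amount that depends only on $\partial K$ and on the old and new coordinates there. If $\partial K=0$, then $J(K)$ is independent of the coordinates and hence projectively invariant.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We may assume that $L$ is a single Q-cube. By the restriction property,
\[
J(\partial L)=\sum_G\sum_F\vol(u_F|_{F\cap G}),
\]
where $G$ and $F$ run over adjacent facets of $L$ and $F\cap G$ is oriented as a facet of $G$. This is opposite to its orientation as a facet of $F$. For fixed $F$ the sum over $G$ therefore vanishes by \eqref{eq:stokes}.

(ii) If $X(v)$ is multiplied by $\pm e^{w(v)}$, then $u_F$ is replaced by $u'_F(v)=u_F(v)+(w(v),w(\bar v))$. Define $U_F$ on the vertices of $F\times[0,1]$ to be $u_F$ at the bottom and $u_F'$ at the top. By \eqref{eq:stokes},
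\[
\vol(u'_F)-\vol(u_F)=\pm\sum_G\vol\big(U_F|_{(F\cap G)\times[0,1]}\big),
\]
with a sign that depends only on $n$. Sum over the facets $F$ of a cell $C$ and collect the terms with the same $G$. By the restriction property, their sum $\kappa(G)$ depends only on the oriented Q-cube $G$ and the two sets of coordinates on it. It changes sign with the orientation of $G$. Hence $J(C)$ changes by $\kappa(\partial C)$, and $J(K)$ changes by $\kappa(\partial K)$.
\end{proof}

In particular, a cubical polytope $\Pi$ with $J(\partial\Pi)\ne0$ has no geometric filling. The difficulty is to find such a polytope.

\begin{remark}
\label{rem:two}
For $n=2$ one has $J=0$. Indeed, if $\sum\alpha_vX(v)=0$ is the linear relation of a quadrilateral, then $|\mu|=|\alpha_v/\alpha_{v'}|$ in \eqref{eq:mu}, and both components of $J$ telescope.
\end{remark}

Most of our cells will be of the following kind. A cuboid is \emph{perspective} with respect to opposite facets $c,c'$ if the edges $vv'$ from $c$ to $c'$ lie on lines through one point, possibly at infinity.

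\begin{lemma}[Perspective cuboids]
\label{lem:perspective}
Let $C$ be a perspective $n$-cuboid, $n\ge3$, oriented as $c\times[0,1]$. Let the vector $O$ represent its centre, and suppose that for some $r\ne0$
\[
r^{-1}X(v')=X(v)+\phi(v)\,O\qquad\text{for all vertices $v$ of $c$.}
\]
Then $J(C)=J(c)\wedge[r]$. In particular $J(C)=0$ if $r=1$.
\end{lemma}

\begin{proof}
Apply the linear forms of the facets $c$ and $c'$ to the displayed equation. This shows that $h_c(v)$ and $h_{c'}(v')$ both equal $\log|\phi(v)|$ up to constants. Since $c$ and $c'$ have opposite orientations, their contributions cancel. Every other facet has the form $f\times[0,1]$ for a facet $f$ of $c$, and its linear form vanishes on $O$. Therefore $u_{f\times[0,1]}$ equals $u_f$ at the bottom and $u_f+[r]$ at the top. Its volume is $\vol(u_f)\wedge[r]$.
\end{proof}

In affine coordinates the lemma applies if $c'$ is a homothetic image of $c$ with ratio $r$. It applies with $r=1$ to \emph{truncated prisms}, whose edges from $c$ to $c'$ are parallel.

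\section{Regular meshes and patterns}
\label{sec:regular}

\begin{definition}[Regular meshes and patterns]
A subdivision of a convex polytope is \emph{regular} if its cells are the maximal domains of linearity of a concave function, called a \emph{lifting function}. A \emph{pattern} is a regular mesh of a cuboid with a lifting function that vanishes on the boundary.
\end{definition}

A pattern does not subdivide the boundary of its cuboid. Both notions are projectively invariant, since one may divide the lifting function by the positive denominator of the projective map. We use two standard facts repeatedly.

\paragraph{Patching}
Let $\psi$ be a lifting function of a subdivision. Let $\chi$ be a continuous function whose restriction to every cell is a lifting function of a subdivision of that cell. Then $\psi+\epsilon\chi$ is a lifting function of the refined subdivision for small $\epsilon>0$. This is the patching lemma of \cite{SZ}.

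\paragraph{Flattening}
Let $z$ be the last coordinate, and let $H\subset\{z\ge0\}$ be a polytope with a facet $D\subset\{z=0\}$ that contains the origin. Suppose that all other facets through the origin are vertical. The projective map $p\mapsto p/(1+Mz)$ fixes $D$, preserves the hyperplanes through the origin, and turns an inequality $\ell(p)\le1$ with linear $\ell$ into $\ell(p)+Mz\le1$. For large $M$, the image of $H$ is therefore the region between $D$ and the graph of a concave function on $D$. The graph consists of the images of the facets that miss the origin.

\begin{lemma}[Adding a layer]
\label{lem:layer}
Let $K$ be a regular mesh of $P$ and let $o$ be an interior point of $P$.
\begin{enumerate}[(i)]
\item Let $P'$ be a convex polytope that contains $P$ in its interior, such that the projection from $o$ maps every boundary cell of $K$ into a facet of $P'$. Then $K$ and the perspective cuboids between the boundary cells and their images form a regular mesh of $P'$.
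\item There is such a $P'$ whose facets are exactly the images of the boundary cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $o=0$ and write $P=\{\rho\le1\}$ with $\rho$ convex and positively homogeneous. Let $\psi$ be a lifting function of $K$ and let $\chi(x)=\rho(x)\,\psi(x/\rho(x))$. On the cone over each facet of $P$ the function $\chi$ is concave, and its domains of linearity are the cones over the boundary cells. For (i), patch $-\max(1,\rho)$ with the function that equals $\psi$ on $P$ and $\chi$ outside. For (ii), take $P'=\{\rho-\epsilon\chi\le2\}$ with small $\epsilon>0$.
\end{proof}

\begin{lemma}[From two meshes to a pattern]
\label{lem:two}
Let $K,K'$ be regular meshes of an $n$-polytope, $n\ge3$, with the same boundary cells. Then the $n$-cube has a pattern $E$ with $J(E)=\pm(J(K')-J(K))$.
\end{lemma}

\begin{proof}
After adding the same layer to both meshes, we may assume by Lemma~\ref{lem:layer} that the boundary cells are the facets of the polytope $P$. With positive lifting functions $\psi,\psi'$, let
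\begin{equation}
\label{eq:prism}
\Pi=\{(x,z): x\in P,\ -\psi(x)\le z\le\psi'(x)\}.
\end{equation}
The facets of this convex polytope are affine copies of the cells of $K$ and $K'$ and truncated prisms over the facets of $P$. So $\Pi$ is cubical and $J(\partial\Pi)=\pm(J(K')-J(K))$.

If a vector $w$ is not parallel to any facet, then the facets of the Minkowski sum $\Pi+[0,w]$ are translates of the old facets and prisms over some ridges. This sum is again cubical and has the same invariant. After adding $n$ generic segments, one facet $D$ is a translate of their sum, that is, a parallelepiped. Choose affine coordinates in which $D$ is a cube centred at the origin, and flatten the polytope over $D$. The remaining facets then project to a pattern $E$ of $D$. Since $J(D)=0$, Theorem~\ref{thm:closed}(ii) gives $J(E)=\pm J(\partial\Pi)$.
\end{proof}

The next lemma leads a pattern from one facet of a prism into an adjacent facet.

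\begin{lemma}[The arch]
\label{lem:block}
Let $q$ be a projective image of the $m$-cube, $m\ge2$, let $e$ be a facet of $q$, and let $E$ be a pattern of $q$. Then $q\times[0,1]$ has a regular mesh that induces $E$ on $q\times\{1\}$, with a lifting function that vanishes on all facets other than $q\times\{1\}$ and $e\times[0,1]$.
\end{lemma}

\begin{proof}
Identify $q$ projectively with
\[
D=\{(x,y)\in\R\times\R^{m-1}: 0\le x\le\tfrac12,\ |y_i|\le1-x\}
\]
so that $e$ becomes the facet $x=0$. Let $\sigma(x,z)=\max(0,\,x-z,\,x-1,\,z-2)$ and consider the convex polytope
\[
H=\{(x,y,z): x\ge0,\ z\ge0,\ \sigma(x,z)\le\tfrac12,\ |y_i|\le1-\sigma(x,z)\}.
\]
Its facet $z=0$ is $D$. We call the union of its facets other than $z=0$ and $x=0$ the \emph{roof}.

In the quadrant $x,z\ge0$, the set $\sigma=0$ is the quadrilateral with vertices $(0,0)$, $(1,1)$, $(1,2)$, $(0,2)$. For $a>0$ the level set $\sigma=a$ is the polygonal arc through
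\[
(a,0),\quad(a+1,1),\quad(a+1,a+2),\quad(0,a+2).
\]
Hence the concave function $\chi_1=x-\sigma$, which vanishes on $D$, divides $H$ into four cuboids. One is the product of the quadrilateral with $[-1,1]^{m-1}$. The other three are truncated prisms over $D$ with the projection $(x,y,z)\mapsto(\sigma,y)$. Every facet of the roof lies in one of these four cells. If $\psi$ is the lifting function of $E$, then $\chi_2=\psi(\sigma,y)$ vanishes on the first cuboid and on the roof. It divides the other three cuboids into truncated prisms over the cells of $E$.

The roof misses the origin, so $H$ can be flattened over $D$. Next apply $(p,z)\mapsto(k(p),\epsilon z/\ell(p))$, where $k:D\to q$ is our projective identification and $\ell$ is its denominator. For small $\epsilon$ this turns $H$ into
\[
H_0=\{(p,s): p\in q,\ 0\le s\le\phi(p)\},
\]
where $\phi<\frac12$ is concave and vanishes on all facets of $q$ except $e$. We carry $\chi_1$ and $\chi_2$ along, dividing by the denominators. Let $H_1$ be the image of $H_0$ under $s\mapsto1-s$.

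The function $\min(s,1-s,\phi(p))$ divides $q\times[0,1]$ into $H_0$, $H_1$ and truncated prisms between corresponding facets of the two roofs. Patch it with the function that is given by $\chi_1$ on $H_0$ and $H_1$ and is constant on vertical segments between them. Then patch the result with the function that is given by $\chi_2$ on $H_1$ and is zero elsewhere. All cells are now cuboids, and the top is subdivided by $E$. Each of the three functions vanishes on $q\times\{0\}$ and above the facets of $q$ other than $e$.
\end{proof}

\begin{definition}[Mirror pairs]
Two boundary cells $q,q'$ of a mesh form a \emph{mirror pair} if they are projective images of a cube, share a facet $e$, and are related by an affine bijection $g:q\to q'$ that fixes $e$ pointwise.
\end{definition}

\begin{proposition}[Insertion of patterns]
\label{prop:insert}
Let $K$ be a regular mesh of an $n$-polytope $P$, $n\ge3$. Let some mirror pairs $q,q'$ be given, with no cell used twice, and for each pair a pattern $E$ of $q$. Then $P$ has a regular mesh $K'$ with $J(K')=J(K)$ whose boundary arises from that of $K$ by replacing each pair $q,q'$ with $E,g(E)$.
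\end{proposition}

\begin{proof}
Let $0$ be an interior point and add the layer between $P$ and $2P$. By Lemma~\ref{lem:perspective} it contributes $\pm J(\partial K)\wedge[2]$, which is zero by Theorem~\ref{thm:closed}(i).

Let $L,L'$ be the cells of the layer over a pair $q,q'$. The map $g$ extends to a linear map $G$ with $G(L)=L'$. It fixes the common facet of $L$ and $L'$ pointwise and therefore reverses the orientation. Identify $q\times[0,1]$ with $L$ by the projective map $(p,s)\mapsto2p/(2-s)$. Subdivide $L$ according to Lemma~\ref{lem:block}, and subdivide $L'$ by the image under $G$. The two lifting functions agree on $L\cap L'$ and vanish wherever $L$ or $L'$ meets a third cell. So they extend by zero, and patching shows that the refined mesh is regular.

The contributions of $L$ and $L'$ to $J$ cancel both before and after the subdivision, because $G$ is affine and reverses the orientation. It remains to scale by $\frac12$.
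\end{proof}

\begin{remark}[Dependence on a parameter]
\label{rem:parameter}
The proofs in this section involve choices of interior points, small or large constants, and generic vectors. Each choice is subject to finitely many strict inequalities. Suppose that the given meshes and lifting functions depend continuously on a parameter $t$ and have a fixed combinatorial type. Then the choices made for $t=0$ work for all small $t$, and the results are again continuous and of fixed combinatorial type. We speak of a \emph{family} in this situation. All choices can be made rational, and then rational data give rational results.
\end{remark}

\section{3D patterns}
\label{sec:3d}

\paragraph{Sections of a square cone}
The cone $|x|+|y|\le z$ is generated by
\[
w_1=(1,0,1),\quad w_2=(0,1,1),\quad w_3=(-1,0,1),\quad w_4=(0,-1,1).
\]
For $|\xi|,|\eta|<1$ and $\zeta>0$, the plane $z+\xi x+\eta y=\zeta$ cuts it in the quadrilateral $Q(\xi,\eta,\zeta)$ with vertices
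\[
v_1=\frac{\zeta w_1}{1+\xi},\quad v_2=\frac{\zeta w_2}{1+\eta},\quad v_3=\frac{\zeta w_3}{1-\xi},\quad v_4=\frac{\zeta w_4}{1-\eta}.
\]
Two disjoint sections, with vertices $v_k$ and $v_k'=r_kv_k$, bound a cuboid. We call it \emph{balanced} if the sections have the same $\xi$ or the same $\eta$, that is, if $r_1=r_3$ or $r_2=r_4$.

The lateral faces of a balanced cuboid form two mirror pairs. For instance, let $r_1=r_3$. Then the linear map with $v_2\mapsto v_2$ and $v_1\mapsto v_3$ relates the two faces at the edge $v_2v_2'$, and the same argument applies at $v_4v_4'$.

We now pass around a small square in the $(\xi,\eta)$-plane. For small $t\ge0$, let $K_t$ be the mesh of the frustum
\[
P=\{|x|+|y|\le z,\ 1\le z\le5\}
\]
that consists of the four balanced cuboids between the sections
\begin{equation}
\label{eq:sections}
Q(0,0,1),\quad Q(t,0,2),\quad Q(t,t,3),\quad Q(0,t,4),\quad Q(0,0,5).
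\end{equation}
Like every subdivision by hyperplanes $\ell_i=0$, it is regular, with the lifting function $-\sum|\ell_i|$. From now on we write
\[
\tau=\log\frac{1-t}{1+t}.
\]

\begin{lemma}[Invariant of the sliced frustum]
\label{lem:tower}
$J(K_t)=\pm2\,\tau^+\wedge\tau^-$.
\end{lemma}

\begin{proof}
Consider one of the four cuboids. At its two sections, the heights that belong to the edge $v_kv_k'$ are $\log|1-1/r_k|$ and $\log|r_k-1|$, up to constants. They agree at two opposite vertices. By \eqref{eq:square} these two faces contribute nothing.

Let $b_k$ and $b_k'$ be the logarithms of the $z$-coordinates of $v_k$ and $v_k'$, with indices modulo 4. Since $w_1+w_3=w_2+w_4$, a linear form that vanishes on $w_{k+2}$ and $w_{k+3}$ takes equal values on $w_k$ and $w_{k+1}$. So the height function of every lateral face is $\log z$. On the face $(v_k,v_{k+1},v'_{k+1},v'_k)$ we get
\[
u(v_k)=b_k^++b_{k-1}^-,\qquad u(v_{k+1})=b_{k+1}^++b_{k+2}^-,
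\]
and the same formulas with primes.

The first expression in \eqref{eq:square} has one term for every edge. The terms of the edges that lie in a section cancel between consecutive cuboids. They vanish in the first and the last section, where all $b_k$ are equal. The edge $v_kv_k'$ lies in two lateral faces and contributes
\[
\tfrac12\,(b_k^++b_{k+1}^-)\wedge(b_k'^{+}+b_{k+1}'^{-})-\tfrac12\,(b_k^++b_{k-1}^-)\wedge(b_k'^{+}+b_{k-1}'^{-}).
\]
With $\beta=b_1-b_3$ and $\gamma=b_2-b_4$, the sum of these terms over $k$ is
\[
\tfrac12\big(\beta^+\wedge\gamma'^{-}+\gamma'^{+}\wedge\beta^--\gamma^+\wedge\beta'^{-}-\beta'^{+}\wedge\gamma^-\big).
\]
For the sections \eqref{eq:sections}, the pair $(\beta,\gamma)$ equals $(0,0)$, $(\tau,0)$, $(\tau,\tau)$, $(0,\tau)$, $(0,0)$. The four sums are therefore $0$, $\tau^+\wedge\tau^-$, $\tau^+\wedge\tau^-$ and $0$.
\end{proof}

The boundary cells of $K_t$ still depend on $t$. We remove this dependence in two steps, first from their affine shapes and then from their positions.

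\begin{proposition}[Patterns of the 3-cube]
\label{prop:3d}
For small $t\ge0$ there is a family $E_t$ of patterns of the 3-cube with $J(E_t)=\pm2\,\tau^+\wedge\tau^-$.
\end{proposition}

\begin{proof}
\emph{A pattern with a diagonal.}
On the square $|x|+|y|\le1$ consider the concave function
\[
\min\Big(1-|x|-\tfrac12|y|,\ \ 2(1-|x|-|y|),\ \ \tfrac54-|y|\Big),
\]
which vanishes on the boundary. The minimum of the first two terms has eight triangles as its domains of linearity. Four of them meet at $(0,\frac23)$ and four at $(0,-\frac23)$. The third term cuts off these two vertices of the graph and no others. We obtain a pattern of ten quadrilaterals in which the diagonal $y=0$ is a union of edges.

\emph{Constant shapes.}
The sixteen lateral faces of $K_t$ form eight mirror pairs $q_t,q_t'$. In each $q_0$ place a projective image of the above pattern. Transfer it to $q_t$ by the map that is affine on each of the two triangles cut off by the diagonal. For small $t$ the result is a pattern, since strict concavity across each interior edge is an open condition. Proposition~\ref{prop:insert} gives a family $K_t'$ of regular meshes of $P$ with $J(K_t')=J(K_t)$. Now every boundary cell of $K_t'$ is an affine image of the corresponding cell of $K_0'$.

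Call a scalar or vector valued function on the boundary vertices \emph{admissible} if it satisfies the affine relation of every boundary quadrilateral of $K_0'$. We have shown that the affine coordinates $X_t$ of the boundary vertices of $K_t'$ are admissible.

\emph{Constant positions.}
Choose affinely independent interior points $o_1,\dots,o_4$ of $P$ and let $O_k=(o_k,1)$. Add four layers with these centres to $K_0'$, as in Lemma~\ref{lem:layer}(ii). This gives cubical polytopes $P^1\subset\dots\subset P^4$. The vertices of $P^k$ have homogeneous coordinates
\[
X_0^k=X_0+\phi_1O_1+\dots+\phi_kO_k .
\]
The functions $\phi_k$ are admissible, because projection along $O_k$ is linear on the span of each quadrilateral. Since $O_1,\dots,O_4$ is a basis of $\R^4$, we can write
\[
X_0-X_t=\epsilon_1O_1+\dots+\epsilon_4O_4
\]
with admissible functions $\epsilon_k$ that tend to zero with $t$. Put
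\[
X_t^k=X_t+(\phi_1+\epsilon_1)O_1+\dots+(\phi_k+\epsilon_k)O_k .
\]
These vectors are admissible, so they describe a surface with planar faces close to $\partial P^k$. For small $t$ it bounds a convex polytope $P_t^k$ of the same combinatorial type. It arises from the preceding surface by projection from $o_k$. By Lemma~\ref{lem:layer}(i), we obtain a family $K_t''$ of regular meshes. Because $X_t^4=X_0^4$, all of them are meshes of $P^4$, with the same boundary cells and the same homogeneous coordinates on the boundary.

In the coordinates just chosen, every cell of the four layers has $J=0$ by Lemma~\ref{lem:perspective}. Hence
\[
J(K_t'')-J(K_0'')=J(K_t)-J(K_0)=\pm2\,\tau^+\wedge\tau^- .
\]
By Theorem~\ref{thm:closed}(ii), this difference is the same in affine coordinates. Lemma~\ref{lem:two} completes the proof.
\end{proof}

\section{$n$D patterns}
\label{sec:md}

By Lemma~\ref{lem:perspective}, sweeping a pattern along a homothety multiplies its invariant by $[r]$. By Proposition~\ref{prop:insert}, passing it along a chain of boxes costs nothing, even if the boxes have different sizes. We compare the two processes.

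\begin{proposition}[Raising the dimension]
\label{prop:step}
Let $E$ be a pattern of the $m$-cube, $m\ge3$, and let $r>1$. Then the $(m+1)$-cube has a pattern $E'$ with $J(E')=\pm J(E)\wedge[r]$.
\end{proposition}

\begin{proof}
Let $K$ be the regular mesh of
\[
P=\{(y,s)\in\R^m\times\R: 1\le s\le r,\ -s\le y_i\le1\}
\]
that is cut out by the hyperplanes $y_i=0$ and $s=s_0$, where $s_0=(1+r)/2$. Among its boundary cells are the boxes
\begin{align*}
q_i&=[0,1]^i\times[-1,0]^{m-i}\times\{1\},&&0\le i\le m,\\
q_{m+1}&=\{1\}\times[0,1]^{m-1}\times[1,s_0],\\
q_{m+2}&=\{1\}\times[0,1]^{m-1}\times[s_0,r],\\
q_{2m+3-i}&=[0,1]^i\times[-r,0]^{m-i}\times\{r\},&&0\le i\le m.
\end{align*}
Consecutive boxes form mirror pairs. Place $E$ in $q_0$ and carry it along the chain by the affine maps of these pairs. The composition from $q_0$ to $q_m$ is $y\mapsto-y$. From $q_m$ to $q_{m+3}$ it is the vertical translation, and from $q_{m+3}$ to $q_{2m+3}$ it is $y\mapsto-ry$. So the pattern in the last box is the image of $E$ under the homothety $(y,1)\mapsto(ry,r)$.

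We construct two regular meshes of $P$ whose boundary is that of $K$ with all $2m+4$ boxes replaced by their patterns. For the first, apply Proposition~\ref{prop:insert} to $K$ and the pairs
\[
(q_0,q_1),\ (q_2,q_3),\ \dots,\ (q_{2m+2},q_{2m+3}).
\]
The invariant of this mesh is $J(K)$.

For the second, subdivide the two cells of $K$ in the cone over $q_0$ by the cones over the cells of $E$. The homogeneous extension of the lifting function of $E$ vanishes on the boundary of the cone, so the result is regular by patching. By Lemma~\ref{lem:perspective}, the two old cells have invariant zero and the new cells contribute $\pm J(E)\wedge([s_0]+[r/s_0])$. The boxes $q_0$ and $q_{2m+3}$ now carry their patterns. Apply Proposition~\ref{prop:insert} to the pairs
\[
(q_1,q_2),\ (q_3,q_4),\ \dots,\ (q_{2m+1},q_{2m+2}).
\]
The invariant of this mesh is $J(K)\pm J(E)\wedge[r]$. The claim follows from Lemma~\ref{lem:two}.
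\end{proof}

Let $p_1,p_2,\dots$ be the prime numbers. Propositions~\ref{prop:3d} and~\ref{prop:step} and Remark~\ref{rem:parameter} give the following result.

\begin{theorem}[Nontriviality of the conservation laws]
\label{thm:patterns}
For every $n\ge3$ there is a family $E_t$, $0\le t<t_0$, of patterns of the $n$-cube, with rational vertices and lifting functions for rational $t$, such that
\begin{equation}
\label{eq:value}
J(E_t)=\pm2\,\tau^+\wedge\tau^-\wedge[p_1]\wedge\dots\wedge[p_{n-3}].
\end{equation}
\end{theorem}

The factors in \eqref{eq:value} are linearly independent over $\Q$ unless $\tau$ is a rational combination of $\log p_1,\dots,\log p_{n-3}$. Hence $J(E_t)\ne0$ for all but countably many $t$. This includes $t=1/(2p-1)$ for all large primes $p$, for which $\tau=\log((p-1)/p)$.

\section{Cubical polytopes without geometric fillings}
\label{sec:main}

\begin{theorem}[Geometric versus topological fillings]
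\label{thm:main}
For every $d\ge4$ there is a continuous family $\Pi_t$, $0\le t<t_0$, of combinatorially equivalent convex cubical $d$-polytopes with the following properties.
\begin{enumerate}[(i)]
\item $\Pi_0$ has a geometric filling, and every $\Pi_t$ has a topological filling.
\item For all but countably many $t$, the cycle $\partial\Pi_t$ does not bound a $d$-chain in any Q-complex that contains it, in any $\RP^N$. In particular, $\Pi_t$ has no geometric filling. This happens for arbitrarily small $t$ for which $\Pi_t$ has rational vertices.
\item If $d=4$, the conclusion of \textup{(ii)} holds for every $t>0$, and also for all realizations of the same combinatorial type that are sufficiently close to $\Pi_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n=d-1$, let $\psi_t$ be the lifting functions of the patterns $E_t$ of Theorem~\ref{thm:patterns}, and put
\[
\Pi_t=\{(x,z): x\in[0,1]^n,\ -1-\psi_0(x)\le z\le1+\psi_t(x)\}.
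\]
These are convex cubical polytopes of one combinatorial type. The truncated prisms over the cells of $E_0$ fill $\Pi_0$. A homeomorphism $\Pi_0\to\Pi_t$ that respects the faces turns them into a topological filling of $\Pi_t$. This proves (i).

As for \eqref{eq:prism}, we have $J(\partial\Pi_t)=\pm(J(E_t)-J(E_0))=\pm J(E_t)$. So (ii) follows from Theorem~\ref{thm:closed} and the discussion of \eqref{eq:value}. For $d=4$ we obtain
\[
j(\partial\Pi_t)=\pm2\log^2\frac{1-t}{1+t}.
\]
This is nonzero for $t>0$, and $j$ depends continuously on the realization. This proves (iii).
\end{proof}

\paragraph{Geometric flips}
Divide the boundary of the $(n+1)$-cube into two balls, each a union of facets. A \emph{flip} \cite{BEE} replaces a subcomplex of a cubical $n$-complex that is isomorphic to one ball with a copy of the other, attached along the common boundary. The flip is \emph{geometric} if it turns a mesh into a mesh of the same polytope and all retained vertices stay in place.

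\begin{corollary}[Flip classes of meshes]
For every $n\ge3$, the $n$-cube has uncountably many geometric fillings of one combinatorial type such that no two of them are related by geometric flips. For $n=3$ these may be taken to be all the hexahedral meshes $E_t$, $0\le t<t_0$.
\end{corollary}

\begin{proof}
The removed and the inserted cells of a geometric flip are the facets of an $(n+1)$-cube that is mapped to $\R^n$. Its proper faces are cuboids, and they include all faces of dimension two and three. So it is a Q-cube. Its oriented boundary is the difference of the inserted and the removed cells. By Theorem~\ref{thm:closed}(i), the flip preserves $J$.

A nonzero value of \eqref{eq:value} determines the $\Q$-span of its factors, and this span is countable. Each nonzero value is therefore taken for only countably many $t$, so $J(E_t)$ takes uncountably many values. For $n=3$, the number $|j(E_t)|=2\tau^2$ is strictly increasing in $t$.
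\end{proof}

\end{document}
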